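\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notations}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Linear relations and strata of discriminantal arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by elementary linear algebra, of the theorem of
Libgober and Settepanella on codimension two strata of discriminantal
arrangements. One clause of the published theorem is false, as Das, Saito
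and Settepanella have shown. We prove the other clauses in full, together
with the sharp statement which replaces the false one.
\end{abstract}

\maketitle

\section{Introduction}

Manin and Schechtman (\cite{MS}) attached in 1989 a {\it discriminantal
arrangement} $\B(n,k,\A^0)$ to each arrangement $\A^0$ of $n$ hyperplanes
in general position in $\CC^k$ (see also Crapo \cite{Crapo}). It lives in
the space of parallel translates of $\A^0$, and each of its hyperplanes
expresses that $k+1$ given translates have a common point. For $k=1$ this
is the braid arrangement. Falk (\cite{Falk}) found that the intersection
lattice can change with $\A^0$. The lattice for very generic $\A^0$ was
conjectured by Bayer and Brandt (\cite{BB}) and established by
Athanasiadis (\cite{Athan}).

Libgober and Settepanella treated codimension two for arbitrary $\A^0$, in
terms of the arrangement $\A_\infty$ which $\A^0$ cuts on the hyperplane at
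infinity. Their main theorem (\cite[Theorem 3.9]{LS}) makes four claims
about the strata of codimension two.
\begin{enumerate}
\item[1.] The number of those of multiplicity $k+2$ is $\binom{n}{k+2}$.
\item[2.] Triples of hyperplanes meeting in codimension two are in
bijection with {\it dependent} restrictions of subarrangements of
$\A_\infty$ (see Definition \ref{def:dep}).
\item[3.] Outside claim 1 only the multiplicities $2$ and $3$ occur, the
second coming from the triples of claim 2. In particular multiplicity $4$
requires $k=2$.
\item[4.] For $k=2$ the combinatorics of these strata is the same for all
$\A^0$.
\end{enumerate}

{\it Claim 3 is false as printed.} Das, Saito and Settepanella
(\cite[Section 5]{DSS}) found a stratum of multiplicity $4$ for
$(n,k)=(8,5)$. They also showed that the multiplicity of a stratum
involving $N$ hyperplanes of $\A^0$ is at most $N/(N-k-1)$, and their
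Theorem 5.1 states that this bound is attained whenever it is an integer.

This note gives a self-contained proof of claims 1, 2 and 4 for all $n$ and
$k$, and of the correct form of claim 3: for $n\ge k+3$ the multiplicities
which can occur outside claim 1 are exactly the integers from $2$ to
$(k+3)/2$ (Theorem \ref{thm:main}). It follows that the printed claim 3
holds for every $\A^0$ precisely when $k\le 4$ or $n\le k+2$.

The simplification concerns claim 2, which carries the geometric content of
the theorem. In \cite{LS} it is obtained in three steps: an incidence and
genericity argument for $(n,k)=(3s,2s-1)$ (Lemma 3.2 there), a
transversality argument for restrictions (Lemma 3.5), and a dimension count
along the fibers of a map between spaces of translates. We replace all
three by one observation (Lemma \ref{lem:key}). Dependency says that one
linear form has three different expressions in terms of the equations of
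$\A_\infty$. The three differences of these expressions are equations of
hyperplanes of $\B(n,k,\A^0)$, and they add up to zero. This can be read in
both directions, and it needs no reduction to special values of $n$ and $k$.

The remaining ingredients are known, and we include their proofs. The use
of linear relations as equations of $\B(n,k,\A^0)$ goes back to
\cite{Crapo}, \cite{Falk} and \cite{BB}. The count in Lemma \ref{lem:count}
is the one in \cite[Theorem 5.1]{DSS}; for three hyperplanes it is already
in \cite{LS}. Examples of high multiplicity are built in \cite{DSS} from
Falk's adjoint construction. Ours are given by a closed formula, taken from
the classical description of the dual of a Reed--Solomon code
(\cite[Chapter 10]{MWS}). Lemma \ref{lem:key} also has close relatives in
coding theory: triples of vectors with equal syndromes, and intersections
of three spans of columns, underlie the duality results for higher order
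MDS codes of Roth (\cite{Roth}) and of Brakensiek, Gopi and Makam
(\cite{BGM}). No result of these works is assumed below.

Section \ref{sec:prelim} expresses the hyperplanes of $\B(n,k,\A^0)$ and
the notion of dependency through linear forms. Section \ref{sec:main}
proves the theorem, and closes with an example of multiplicity $4$ which can
be checked by hand.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discriminantal arrangements and their strata}
Let $n>k\ge1$ and $[n]=\{1,\dots,n\}$. Let $\A^0=\{H^0_1,\dots,H^0_n\}$ be
in general position in $\CC^k$, and let $\ell_i$ be the linear part of an
equation of $H_i^0$. We use general position only through the fact that
{\it any $k$ of the forms $\ell_i$ are linearly independent}. The trace at
infinity $\A_\infty$ consists of the hyperplanes
$H_{\infty,i}=\{\ell_i=0\}$ of $\PP^{k-1}$.

A point $x\in\CC^n$ represents the translates $\{y\in\CC^k:\ell_i(y)=x_i\}$,
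$i\in[n]$. For $K\subset[n]$ with $|K|=k+1$, let $D_K$ be the set of $x$
for which the translates indexed by $K$ have a common point. The $D_K$ form
the arrangement $\B(n,k,\A^0)$. We identify a {\it stratum} with its
closure, which is an intersection of some of the $D_K$. Its
{\it multiplicity} is the number of $D_K$ containing it.

\subsection{Hyperplanes as linear relations}\label{sec:rel}
For $c\in\CC^n$ put $\lambda(c)=\sum_i c_i\ell_i$, and call $c$ a
{\it relation} if $\lambda(c)=0$. The {\it support} of $c$ is
$\{i:c_i\ne0\}$. By general position a nonzero relation has at least $k+1$
nonzero entries, and for $|I|\ge k$ the space $R(I)$ of relations supported
in $I$ has dimension $|I|-k$.

So for $|K|=k+1$ the space $R(K)$ is spanned by one relation $c_K$, whose
support is exactly $K$. A linear system is solvable if and only if its
right hand sides satisfy the relations among its left hand sides. Hence
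\begin{equation}\label{eq:DK}
D_K=\{x\in\CC^n : c_K\cdot x=0\},
\qquad\text{where } c\cdot x=\textstyle\sum_i c_ix_i .
\end{equation}
No two of the $c_K$ are proportional, as their supports differ. Thus a
stratum of codimension two is the annihilator of a two-dimensional space
$P$ spanned by two of the $c_K$, and its multiplicity is the number of $K$
with $c_K\in P$.

For example, let $|J|=k+2$. Then $R(J)$ is two-dimensional, and it contains
$c_K$ exactly when $K\subset J$. Its annihilator $D_J$ is therefore a
stratum of codimension two and multiplicity $k+2$, and $D_J$ determines $J$.

\subsection{Dependent restrictions}
For $I\subset[n]$ let $Y(I)=\bigcap_{i\in I}H_{\infty,i}$, and let $E(I)$
be the span of the $\ell_i$, $i\in I$. Then $E(I)$ is the space of linear
forms vanishing on $Y(I)$.

A {\it splitting of order} $s\ge1$ consists of pairwise disjoint subsets
$T,S_1,S_2,S_3$ of $[n]$, the last three unordered, such that
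\[
|S_1|=|S_2|=|S_3|=s,\qquad |T|=k+1-2s .
\]
It describes the restriction to $Y(T)\simeq\PP^{2s-2}$ of the
subarrangement indexed by $T\cup S_1\cup S_2\cup S_3$, together with a
division of the resulting $3s$ hyperplanes into three groups. The
hyperplanes of the $a$-th group meet in $Y(T\cup S_a)$.

\begin{definition}[\cite{LS}]\label{def:dep}
A splitting is a {\bf dependent restriction} if the three subspaces
$Y(T\cup S_a)$ do not span $Y(T)$.
\end{definition}

Equivalently, some linear form $f$ vanishes on these three subspaces but
not on $Y(T)$, that is,
\begin{equation}\label{eq:dep}
f\in E(T\cup S_1)\cap E(T\cup S_2)\cap E(T\cup S_3),\qquad f\notin E(T).
\end{equation}

\begin{remark}
The division into groups has to be part of the data for claim 2 to hold,
because one arrangement can be dependent in several ways. The six lines
dual to the vertices of a regular hexagon are an example. Also, \cite{LS}
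allows $s\ge1$ in its introduction and requires $s\ge2$ in its Definition
3.3. For $s=1$ the space $Y(T)$ is a point and the three subspaces are
empty, so dependency is automatic. Theorem \ref{thm:main} identifies the
corresponding triples under either convention.
\end{remark}

\section{Codimension two strata and their multiplicities}\label{sec:main}

We first decide when the three hyperplanes attached to a splitting lie in a
pencil. We then show that no other triples can do so.

\begin{notation}\label{not:K}
Given a splitting $(T;S_1,S_2,S_3)$, put
\[
K_1=T\cup S_2\cup S_3,\qquad K_2=T\cup S_1\cup S_3,\qquad
K_3=T\cup S_1\cup S_2 .
\]
These are three distinct sets of cardinality $k+1$. They determine the
splitting, since $T=K_1\cap K_2\cap K_3$ and
$S_a=(K_1\cup K_2\cup K_3)\setminus K_a$.
\end{notation}

\begin{lemma}\label{lem:key}
A splitting is a dependent restriction if and only if
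$D_{K_1}\cap D_{K_2}\cap D_{K_3}$ has codimension two.
\end{lemma}

The idea is visible in Falk's example.

\begin{example}
Let $n=6$, $k=3$, $T=\emptyset$, and let the groups be $\{1,2\}$,
$\{3,4\}$, $\{5,6\}$. Dependency means that three double points of
$\A_\infty$ lie on a line $f=0$, so that
\[
f=u_1\ell_1+u_2\ell_2=u_3\ell_3+u_4\ell_4=u_5\ell_5+u_6\ell_6 .
\]
Put $\varphi_1=u_1x_1+u_2x_2$, $\varphi_2=u_3x_3+u_4x_4$ and
$\varphi_3=u_5x_5+u_6x_6$. By (\ref{eq:DK}) the three hyperplanes $D_{K_a}$
are $\varphi_2=\varphi_3$, $\varphi_3=\varphi_1$ and $\varphi_1=\varphi_2$.
As in the braid arrangement on three strands, any two of these equations
imply the third.
\end{example}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:key}}]
No two of the $c_{K_a}$ are proportional. So the codimension is two if and
only if there are nonzero relations $c^a\in R(K_a)$ with $c^1+c^2+c^3=0$.

Suppose that $f$ satisfies (\ref{eq:dep}). For $a=1,2,3$ write
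$f=\lambda(u^a)$ with $u^a$ supported in $T\cup S_a$. Then
\[
c^1=u^2-u^3,\qquad c^2=u^3-u^1,\qquad c^3=u^1-u^2
\]
satisfy $c^a\in R(K_a)$ and add up to zero. They are nonzero: if $u^a=u^b$
with $a\ne b$, then this vector is supported in $T$, and $f\in E(T)$.

Conversely, let $c^1,c^2,c^3$ be given. Let $u$ agree with $c^3$ on $S_1$
and vanish elsewhere. On $S_1$ we have $c^1=0$, and so $c^2=-u$ there.
Since $c^a$ has support $K_a$, the vectors
\[
u,\qquad u-c^3,\qquad u+c^2
\]
have supports $S_1$, $T\cup S_2$ and $T\cup S_3$ respectively. They have
the same image $f$ under $\lambda$, so $f$ lies in all three spaces
$E(T\cup S_a)$. Finally $f=\lambda(u)\notin E(T)$, because $u\neq0$ and the
$k+1-s\le k$ forms indexed by $T\cup S_1$ are independent. Thus $f$
satisfies (\ref{eq:dep}).
\end{proof}

\begin{lemma}[cf. {\cite[Theorem 5.1]{DSS}}]\label{lem:count}
Let $D_{K_1},\dots,D_{K_m}$ be distinct hyperplanes whose intersection $X$
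has codimension two. Put $U=\bigcup_a K_a$ and $s=|U|-k-1\ge1$. Then the
sets $S_a=U\setminus K_a$ are pairwise disjoint and have cardinality $s$.
In particular
\begin{equation}\label{eq:bound}
(m-1)s\le k+1 .
\end{equation}
Moreover $s=1$ if and only if $X$ is one of the strata $D_J$, $|J|=k+2$.
\end{lemma}

\begin{proof}
For $a\ne b$, each of $c_{K_1},\dots,c_{K_m}$ is a combination of $c_{K_a}$
and $c_{K_b}$. Comparing supports gives $U=K_a\cup K_b$, that is,
$S_a\cap S_b=\emptyset$. Hence $ms\le|U|=k+1+s$. If $s=1$, the $c_{K_a}$
span the two-dimensional space $R(U)$, so $X=D_U$. If $X=D_J$, then every
$K_a$ lies in $J$, so $s=1$.
\end{proof}

The next lemma is needed only to see that (\ref{eq:bound}) cannot be
improved.

\begin{lemma}\label{lem:sharp}
Let $m,s\ge2$ satisfy $(m-1)s\le k+1$, and let $n\ge k+1+s$. Then for some
$\A^0$ the arrangement $\B(n,k,\A^0)$ has a codimension two stratum of
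multiplicity exactly $m$ with $|U|=k+1+s$.
\end{lemma}

\begin{proof}
Let $U=\{1,\dots,k+1+s\}$, so that $ms\le|U|\le n$. Let $z_1,\dots,z_{ms}$
be the roots of the polynomials $z^s-a^s$, $a=1,\dots,m$, and let $z_i=i$
for $ms<i\le n$. These numbers are distinct. By Vandermonde's determinant,
the hyperplanes $\ell_i(y)=z_i^k$, where
\begin{equation}\label{eq:moment}
\ell_i(y)=y_1+z_iy_2+\dots+z_i^{k-1}y_k ,
\end{equation}
form an arrangement $\A^0$ in general position.

Put $w_i=\prod_{j\in U\setminus\{i\}}(z_i-z_j)^{-1}$ for $i\in U$, and
$w_i=0$ otherwise. If $h$ is a polynomial of degree less than $k+s$, then
$\sum_i w_ih(z_i)=0$, since by Lagrange interpolation this sum is the
coefficient of $z^{k+s}$ in $h$. Apply this to $h=z^jg$, with $0\le j<k$
and $g=\alpha z^s+\beta$. We find that the vectors
$c(g)=(w_ig(z_i))_{i\in[n]}$ are relations. As $|U|>s$, they form a
two-dimensional space $P$.

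The support of $c(g)$ has $k+1$ elements if and only if $g$ vanishes at
exactly $s$ of the $z_i$, $i\in U$. All roots of a nonzero $g$ have the same
modulus, whereas a number $z_i$ with $i>ms$ shares its modulus with no
other $z_j$. Since $s\ge2$, the condition holds exactly for the nonzero
multiples of $z^s-a^s$, $a=1,\dots,m$. So $P$ contains exactly $m\ge2$ of
the $c_K$, their supports cover $U$, and the annihilator of $P$ is the
required stratum.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\A^0$ be an arrangement of $n$ hyperplanes in general position in
$\CC^k$, with trace at infinity $\A_\infty$.

\smallskip
{\rm 1.} Exactly $\binom{n}{k+2}$ codimension two strata of $\B(n,k,\A^0)$
have multiplicity $k+2$. They are the $D_J$ with $|J|=k+2$.

\smallskip
{\rm 2.} The map $(T;S_1,S_2,S_3)\mapsto\{D_{K_1},D_{K_2},D_{K_3}\}$ is a
bijection from the dependent restrictions of subarrangements of $\A_\infty$
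onto the triples of hyperplanes of $\B(n,k,\A^0)$ which meet in codimension
two. The restrictions of order $s\ge2$ correspond to the triples whose
intersection is not one of the $D_J$.

\smallskip
{\rm 3.} A codimension two stratum other than the $D_J$ can exist only if
$n\ge k+3$, and its multiplicity $m$ satisfies
\[
2\le m\le \frac{k+3}{2}.
\]
It arises from exactly $\binom m3$ dependent restrictions. For any
$n\ge k+3$, each integer $m$ in this range is the multiplicity of such a
stratum for a suitable $\A^0$.

\smallskip
{\rm 4.} For $k=2$ and every $\A^0$, the codimension two strata are the
$D_J$ with $|J|=4$, each lying on the four $D_K$ with $K\subset J$, and the
$D_K\cap D_{K'}$ with $|K\cap K'|\le1$, each lying on no third hyperplane.
\end{theorem}

\begin{proof}
Let $X$ be a codimension two stratum of multiplicity $m$ which is not one
of the $D_J$. Lemma \ref{lem:count}, applied to all the hyperplanes through
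$X$, gives $s\ge2$. Hence $n\ge|U|\ge k+3$, and (\ref{eq:bound}) gives
\begin{equation}\label{eq:m}
m\le \frac{k+3}{2}<k+2 .
\end{equation}
The $D_J$ are distinct and have multiplicity $k+2$ by subsection
\ref{sec:rel}. This proves part 1.

The map in part 2 is well defined by Lemma \ref{lem:key} and injective by
Notations \ref{not:K}. Now let three hyperplanes $D_{K_1},D_{K_2},D_{K_3}$
meet in codimension two. Lemma \ref{lem:count} provides disjoint subsets
$S_1,S_2,S_3$ of $U$ of cardinality $s$. The rest $T$ of $U$ has
$(k+1+s)-3s=k+1-2s$ elements. So $(T;S_1,S_2,S_3)$ is a splitting, its
associated sets are $U\setminus S_a=K_a$, and it is dependent by Lemma
\ref{lem:key}. Thus the map is surjective. The statement on the order is
the last assertion of Lemma \ref{lem:count}.

The inequalities of part 3 were obtained above. Any three of the $m$
hyperplanes through $X$ intersect in $X$, so part 2 gives the number
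$\binom m3$. Every $m$ in the range occurs by Lemma \ref{lem:sharp} with
$s=2$.

Finally let $k=2$. Two distinct sets $K,K'$ lie in a common $J$ with
$|J|=4$ exactly when $|K\cap K'|=2$, and then $D_K\cap D_{K'}=D_J$.
Otherwise $D_K\cap D_{K'}$ is not one of the $D_J$, and (\ref{eq:m}) shows
that its multiplicity is $2$. This is part 4.
\end{proof}

\begin{corollary}
Fix $n$ and $k$. Claim 3 of the Introduction holds for all $\A^0$ if and
only if $k\le4$ or $n\le k+2$.
\end{corollary}

\begin{proof}
If $k\le 4$ or $n\le k+2$, then by part 3 every codimension two stratum
other than the $D_J$ has multiplicity $2$ or $3$. By part 2 those of
multiplicity $3$ correspond bijectively to the dependent restrictions of
order $s\ge2$. The $D_J$ have multiplicity $4$ only for $k=2$. If $k\ge5$
and $n\ge k+3$, then $m=4$ occurs by part 3.
\end{proof}

\subsection{A stratum having multiplicity 4}
We write out Lemma \ref{lem:sharp} for $n=8$, $k=5$, $s=2$, $m=4$, the
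parameters of the first counterexample in \cite{DSS}. Label the forms
(\ref{eq:moment}) and the coordinates of $\CC^8$ by the values
$z=\pm1,\dots,\pm4$, and put $\xi_a=x_a-x_{-a}$. Since
$\ell_a-\ell_{-a}=2ay_2+2a^3y_4$, the coefficients of
\[
p=5\xi_1-4\xi_2+\xi_3,\qquad q=16\xi_1-10\xi_2+\xi_4
\]
are relations. Hence so are those of
\[
2q-5p=7\xi_1-5\xi_3+2\xi_4,\qquad 5q-16p=14\xi_2-16\xi_3+5\xi_4 .
\]
These four forms involve four different sets of six coordinates. By
(\ref{eq:DK}) they define four hyperplanes of $\B(8,5,\A^0)$, all containing
the codimension two space $p=q=0$.

The example also locates the error in \cite{LS}. Consider the planes
$V_a=H_{\infty,a}\cap H_{\infty,-a}$ of $\PP^4$, $a=1,\dots,4$. By general
position they meet pairwise in six distinct points. Each $V_a$ cuts the
plane $y_2=y_4=0$ in a line $L_a$, so $V_a\cap V_b=L_a\cap L_b$, and the
three points lying on $V_a$ are collinear. Lemma 3.8 of \cite{LS} asserts
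that such a configuration does not exist. The last step of its proof for
$s=2$ treats these three collinear points as if they spanned a plane.

\end{document}
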